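\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ol}{\overline}
\newcommand{\0}{\varnothing}
\newcommand{\sm}{\setminus}
\newcommand{\bd}{\mathrm{Bd}}
\newcommand{\uc}{\mathbb{S}^1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Pointwise-recurrent maps on connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all cutpoints of a connected Hausdorff space are periodic
under every pointwise-recurrent continuous self-map of this space. Blokh
proved this for uniquely arcwise connected locally arcwise connected
spaces. We also show that if the space is separated by a finite set with
no periodic points, then the map is semiconjugate to an irrational
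rotation. It follows that the pointwise-recurrent maps of a regular curve
are exactly its equicontinuous homeomorphisms.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{s:intro}

Much of one-dimensional dynamics rests on the fact that intervals, graphs
and dendrites can be cut into pieces by finitely many points. The proofs
normally use more than that: they use arcs, the order on arcs, and fixed
point theorems. In this paper we consider a problem for which a single
finite cut turns out to be enough, whatever the rest of the space may look
like.

Throughout, spaces are Hausdorff and maps are continuous. A set is
\emph{non-degenerate} if it has more than one point, and a
\emph{continuum} is a compact connected metric space.

\begin{dfn}[Separating sets and cutpoints]
A subset $S$ of a connected space $X$ \emph{separates} $X$ if $X\sm S$ is
not connected. A point $c$ is a \emph{cutpoint} of $X$ if $\{c\}$
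separates $X$. It is a \emph{local cutpoint} if it is a cutpoint of some
connected open subset of $X$.
\end{dfn}

\begin{dfn}[Recurrence]
Let $f:X\to X$ be a map. A point $x$ is \emph{recurrent} if for every
neighborhood $V$ of $x$ we have $f^n(x)\in V$ for infinitely many $n>0$.
If this holds for all $x\in X$, then $f$ is \emph{pointwise-recurrent}. If
all orbits $\{x,f(x),\dots\}$ are dense, then $f$ is \emph{minimal}.
\end{dfn}

Two general facts will be needed. The first is due to Gottschalk, Erd\H os
and Stone.

\begin{thm}[\cite{got44,es45}]\label{t:power}
A recurrent point of $f$ is a recurrent point of $f^n$ for every $n>0$.
\end{thm}

Call a set $Z$ \emph{invariant} if $f(Z)\subset Z$, and \emph{fully
invariant} if $f^{-1}(Z)=Z$. A recurrent point lies in the orbit closure
of each of its images. This gives the second fact (compare \cite{blo15}).

\smallskip
\noindent\textbf{Property A.} \emph{Every closed invariant set of a
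pointwise-recurrent map is fully invariant.}
\smallskip

For homeomorphisms of continua, the relation between pointwise recurrence
and cutpoints is a classical subject \cite[Chapter XII]{why42}. A
non-invertible map need not send cutpoints to cutpoints or disjoint sets
to disjoint sets, and such maps have been treated for particular classes
of spaces. Mai \cite{mai05} proved that a pointwise-recurrent map of a
connected graph is either a homeomorphism of finite order or conjugate to
an irrational rotation of the circle. Yu, Wang and Shi \cite{yws22}
extended this to quasi-graphs. Naghmouchi \cite{nag13} showed that a map
of a dendrite with a discrete set of branchpoints is pointwise-recurrent
exactly when all cutpoints are periodic. For equicontinuity on local
dendrites see \cite[Proposition 11]{dk26}. Our starting point is the
following theorem of Blokh.

\begin{thm}[\cite{blo15}]\label{t:blokh}
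If $X$ is uniquely arcwise connected and locally arcwise connected, and
$f:X\to X$ is pointwise-recurrent, then all cutpoints of $X$ are periodic.
\end{thm}

Blokh also showed that such a map is one-to-one, and described its
non-periodic points in terms of adding machines. Our first result removes
both assumptions on the space from Theorem~\ref{t:blokh}. The space need
not be compact, metrizable or locally connected, and it may contain no
arcs.

\begin{thm}\label{t:cut}
Let $f$ be a pointwise-recurrent self-map of a connected Hausdorff space
$X$. Then all cutpoints of $X$ are periodic, and the set of cutpoints is
fully invariant.
\end{thm}

Irrational rotations show that one separating point cannot be replaced
here by two. Our second result says that they account for all finite
separating sets without periodic points.

\begin{thm}\label{t:finite}
Let $f$ be a pointwise-recurrent self-map of a connected Hausdorff space
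$X$. Let $S\subset X$ be a finite set with no periodic points, and suppose
that $X\sm S$ is the union of pairwise disjoint non-empty open sets
$U_1,\dots,U_d$, where $d\ge2$. Then there are an onto map $\pi:X\to\uc$
and an irrational rotation $r$ of $\uc$ such that $\pi\circ f=r\circ\pi$
and the sets $\pi(U_i)\cap\pi(U_j)$, $i\ne j$, are finite. In particular,
$f$ has no periodic points.
\end{thm}

Thus, as soon as a pointwise-recurrent map has one periodic point, it has
one in every finite separating set. Also, a connected space with a
cutpoint admits no minimal map, and a connected space with a finite
separating set admits no weakly mixing minimal map. If a continuum has
enough finite separating sets, we get a complete description.

\begin{dfn}[Regular curves]
A \emph{regular curve} is a non-degenerate continuum with a basis of open
sets whose boundaries are finite.
\end{dfn}

Regular curves are locally connected. Graphs, dendrites, local dendrites
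and the Sierpi\'nski gasket are among them. A map is called
\emph{equicontinuous} if its iterates form an equicontinuous family. By an
\emph{adding machine} we mean an infinite system conjugate to an inverse
limit of cyclic permutations of finite sets.

\begin{thm}\label{t:regular}
For a self-map $f$ of a regular curve $X$ the following are equivalent.
\begin{enumerate}
\item The map $f$ is pointwise-recurrent.
\item Either $X$ is a circle and $f$ is conjugate to an irrational
rotation, or $f$ is one-to-one and all local cutpoints of $X$ are
periodic.
\item The map $f$ is an equicontinuous homeomorphism.
\end{enumerate}
In the second case of \textup{(2)}, the orbit closure of every
non-periodic point is an adding machine.
\end{thm}

Homeomorphisms of regular curves and their groups are studied in
\cite{nag20,swy26}. For non-invertible maps the closest result is that of
Daghar \cite{dag24}, by which a minimal map of a finitely Suslinian
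continuum is conjugate to an irrational rotation. It contains the case of
Theorem~\ref{t:regular} in which $f$ is minimal.

The next two examples mark the limits of these statements.

\begin{example}
Let $M$ be the minimal Cantor set of a Denjoy homeomorphism, and let
$\varphi:M\to\uc$ be the semiconjugacy to a rotation which identifies the
endpoints of each gap. Glue $M\times[0,1]$ to $\uc$ by
$(m,1)\mapsto\varphi(m)$. The resulting continuum carries a
pointwise-recurrent homeomorphism, and it is separated by any two points
$a,b\in\uc$ which come from gaps. So $\pi$ in Theorem~\ref{t:finite} need
not be a conjugacy. Now collapse $M\times\{0\}$ to a fixed point $p$. Then
$\{a,b,p\}$ separates the space while none of its proper subsets does, and
there is no semiconjugacy to an irrational rotation. So we cannot allow
even one periodic point in $S$.
\end{example}

Theorem~\ref{t:cut} has no converse, as $X$ may have no cutpoints. The
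converse to Theorem~\ref{t:blokh} is stated in \cite{blo15}, but it needs
an extra assumption such as compactness. The argument given there shows
that a point $x$ returns to its component of $X\sm\{y\}$ for every
$y\ne x$, which in general is weaker than recurrence.

\begin{example}
Let $G$ be the infinite rooted binary tree compactified by its Cantor set
of ends $E$. The dyadic adding machine on $E$ extends to a homeomorphism
$g$ of $G$ for which all points of $G\sm E$ are periodic. Refine the
topology by declaring the sets $(G\sm E)\cup\{e\}$, $e\in E$, to be open.
An arc in $G$ can meet $E$ only at its endpoints, so the arcs stay the
same, and the new space is uniquely arcwise connected and locally arcwise
connected. The map $g$ is still a homeomorphism, and all cutpoints are
periodic. However, $E$ is now discrete, so none of its points is
recurrent.
\end{example}

Let us outline the proofs. Itineraries with respect to the sets $U_i$ send
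$X$ to a compact quotient of a full shift. Quotients of this kind are
known as models of Julia sets and dendrite maps \cite{bk92,bal07}. In
Section~\ref{s:ram} we show that a non-degenerate connected set of
recurrent points in such a model lies in a circle. To this end we find
continua all of whose images are small, adapting the argument of Ma\~n\'e
\cite{man79} and Kato \cite{kat93} on minimal sets of expansive maps.
These images have to pass through a given finite set with bounded gaps,
and this forces equicontinuity. Daghar \cite{dag24} used continua with
small images in a similar way to rule out weak mixing. The main results
are deduced in Section~\ref{s:proofs}.

\section{Finitely ramified maps}\label{s:ram}

We begin with a topological lemma.

\begin{lem}\label{l:comp}
Let a connected space $K$ be covered by finitely many closed sets $K_i$
whose pairwise intersections lie in a finite set $S$. Then each $K_i$ has
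finitely many components. In particular, the component of a non-isolated
point of $K_i$ is non-degenerate.
\end{lem}

\begin{proof}
Let $E$ be a non-empty closed and open subset of $K_i$ which misses $S$.
Both $E$ and $K\sm E=(K_i\sm E)\cup\bigcup_{j\ne i}K_j$ are closed in $K$,
so $E=K$. Hence $K_i$ cannot be partitioned into more than
$\max(1,|S|)$ non-empty closed and open subsets. It follows that $K_i$ has
finitely many components, and they are open in $K_i$.
\end{proof}

\begin{dfn}[Finitely ramified maps]\label{d:ram}
Let $F$ be a self-map of a compact metric space $(D,\rho)$, and let
$B_1,\dots,B_d$ be closed sets covering $D$. For a word
$u=u_0\dots u_{N-1}$ in the symbols $1,\dots,d$, call
$B_u=\bigcap_{n<N}F^{-n}(B_{u_n})$ an \emph{$N$-cell}. We say that $F$ is
\emph{finitely ramified} if
\begin{enumerate}
\item[(a)] the sets $B_i\cap B_j$, $i\ne j$, lie in a finite set $C$, all
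of whose points have infinite orbits;
\item[(b)] the largest diameter of an $N$-cell tends to $0$ as
$N\to\infty$.
\end{enumerate}
A subset of $D$ is \emph{split} if it is contained in none of the sets
$B_i$.
\end{dfn}

In the rest of this section $F$ is finitely ramified. We do not assume
that it is pointwise-recurrent. Observe that a split connected set meets
$C$. Also, if none of the sets $J,F(J),\dots,F^{N-1}(J)$ is split, then
$J$ lies in an $N$-cell.

Two points of $B_i$ with the same image lie in a common $N$-cell for every
$N$. Hence $F$ is one-to-one on each $B_i$, and so it is finite-to-one.
Therefore the $N$-cells with different words meet only in the finite set
$\bigcup_{n<N}F^{-n}(C)$. The union of the $N$-cells containing a given
point is thus a neighborhood of this point with finite boundary, so that
$\dim D\le1$.

\begin{lem}\label{l:local}
Let $J\subset D$ be a non-degenerate connected set.
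\begin{enumerate}
\item All sets $F^n(J)$ are non-degenerate.
\item Every point of $J$ has arbitrarily small connected neighborhoods in
$J$. They are non-degenerate.
\item If $a\in J$ and $0<2\eta<\diam J$, then $a$ lies in a connected set
$J'\subset J$ with $\eta<\diam J'\le2\eta$.
\item If a closed set $Z\subset D$ misses $J$, then any two points of $J$
lie in a connected subset of $J$ whose closure misses $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) holds because $J$ is infinite and $F$ is finite-to-one. By
Lemma~\ref{l:comp}, the intersections of $J$ with the $N$-cells have
finitely many components. They are closed in $J$, so the union of those
which contain a given point is a connected neighborhood of this point.
Since $J$ has no isolated points, (2) follows.

By (2) and connectedness, any two points of $J$ are joined by a finite
chain of connected subsets of $J$ of diameter at most $\eta$, each meeting
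the next. For (3), join $a$ to a point at distance more than $\eta$ from
$a$, and take the shortest initial part of the chain whose union has
diameter greater than $\eta$. For (4), use a chain of connected
neighborhoods whose closures miss $Z$.
\end{proof}

\begin{lem}\label{l:gaps}
Let $J\subset D$ be a non-degenerate connected set. Then
$F^a(J)\cap F^b(J)\ne\0$ for some $a<b$. Moreover, the numbers $n$ for
which $F^n(J)$ is split form an infinite sequence with bounded gaps.
\end{lem}

\begin{proof}
By Lemma~\ref{l:local}(1) and condition (b), infinitely many sets $F^n(J)$
are split. They all meet $C$, so $s\in F^a(J)\cap F^b(J)$ for some
$s\in C$ and $a<b$. Put $p=b-a$. For $n\ge b$ the set $F^n(J)$ contains
both $y_n=F^{n-b}(s)$ and $F^p(y_n)$.

Suppose that the gaps are unbounded. Then there is $c\in C$ such that, for
every $N$, some $n\ge b$ satisfies $c\in F^n(J)$ while $F^{n+1}(J)$ lies
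in an $N$-cell. This cell contains $F(c)$, $y_{n+1}$ and $F^p(y_{n+1})$.
Letting $N\to\infty$ we get $F^p(F(c))=F(c)$, contrary to (a).
\end{proof}

The next lemma is the main use of recurrence. The weights in its proof are
of the kind used by Erd\H os and Selfridge \cite{es73}.

\begin{lem}\label{l:stable}
Let $Y\subset D$ be an invariant set of recurrent points which contains a
non-degenerate connected set $K$. Let $\mathcal K$ be the closure, in the
Hausdorff metric, of the family of closures of non-empty connected subsets
of $Y$. Then for every $\delta>0$ there is a non-degenerate continuum
$T\in\mathcal K$ such that $\diam F^n(T)\le\delta$ for all $n\ge0$.
\end{lem}

\begin{proof}
Suppose otherwise, and put $\eta=\delta/6$. If $T\in\mathcal K$ is
non-degenerate, then so is $F(T)\in\mathcal K$, and hence
$\diam F^n(T)>\delta$ for some $n\ge1$. The members of $\mathcal K$ of
diameter at least $\eta$ form a compact family, so for them $n$ can be
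chosen not greater than some integer $R$. Applying Lemma~\ref{l:local}(3)
at two points more than $\delta$ apart, we obtain the following.

\smallskip
\noindent$(*)$ \emph{If $J\subset Y$ is connected and $\diam J>\eta$, then
for some $1\le n\le R$ the set $F^n(J)$ contains two connected sets of
diameter greater than $\eta$ which are at distance greater than $2\eta$
from each other.}
\smallskip

Define $\lambda>1$ by $\lambda^R=3/2$, and take an integer $L$ with
$\lambda^L>3R$. Fix $z\in K$ and consider its open neighborhood
\[
V=\{x\in D:\ \rho(F^m(x),F^m(z))<\eta\ \text{ for }\ 0\le m<L+R\}.
\]
Let $Z$ be the closed set of all points whose orbits miss $V$. We claim
that every connected set $J\subset Y$ with $\diam J>\eta$ meets $Z$.

Starting with $t_0=0$ and $J_0=J$, we use $(*)$ to construct integers
$t_i$ and connected sets $J_i$ such that
\[
1\le t_{i+1}-t_i\le R,\qquad J_{i+1}\subset F^{t_{i+1}-t_i}(J_i),
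\qquad \diam J_{i+1}>\eta .
\]
At each step $(*)$ gives $t_{i+1}$ and two options for $J_{i+1}$, between
which we choose as follows. Call an integer $n$ \emph{alive at stage $i$}
if $0\le n<t_i$ and
\[
\dist(F^{t_j-n}(z),J_j)<\eta\quad\text{for all $j\le i$ with $t_j>n$}.
\]
Let $\Phi_i$ be the sum of $\lambda^{t_i-n}$ over all such $n$; thus
$\Phi_0=0$. An integer can be alive at stage $i+1$ only if it is alive at
stage $i$ or lies in $[t_i,t_{i+1})$. The sum of $\lambda^{t_{i+1}-n}$
over these integers is at most $\frac32(\Phi_i+R)$. Each of them is alive
at stage $i+1$ for at most one of the two options, because the options are
more than $2\eta$ apart. So we can choose $J_{i+1}$ with
$\Phi_{i+1}\le\frac34(\Phi_i+R)$. By induction, $\Phi_i\le3R$ for all $i$.

By compactness there is $x\in\ol J$ with $F^{t_i}(x)\in\ol{J_i}$ for all
$i$. Given $n\ge0$, take $i$ with $L\le t_i-n<L+R$. Since
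$\lambda^L>\Phi_i$, the integer $n$ is not alive at stage $i$. Hence for
some $j$ the number $m=t_j-n$ satisfies $0<m<L+R$ and
$\rho(F^m(F^n(x)),F^m(z))\ge\eta$. Thus $F^n(x)\notin V$ for all $n$, that
is, $x\in Z$.

We have shown that $Z$ meets the closure of every connected subset of $Y$
of diameter greater than $\eta$. By Lemma~\ref{l:local}(4) it meets every
such subset itself, as claimed.

Now take a non-degenerate connected set $I\subset K\cap V$, which exists
by Lemma~\ref{l:local}(2). By our assumption some image of $I$ has
diameter greater than $\delta$, and so it meets $Z$. Hence a point of $I$
visits $V$ only finitely many times. This point is not recurrent, a
contradiction.
\end{proof}

We will use three known facts.

\begin{enumerate}
\item[(F1)] If an infinite set of non-negative integers with bounded gaps
is covered by finitely many sets, then there is $G$ such that one of these
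sets contains arbitrarily long sequences $m_1<\dots<m_k$ with
$m_{i+1}-m_i\le G$ (Brown's lemma \cite{bro71}).
\item[(F2)] A non-expanding map of a compact metric space onto itself is
an isometry, and so it is pointwise-recurrent. If it has a dense orbit,
then by the Halmos--von Neumann theorem it is conjugate to a minimal
rotation of a compact metrizable abelian group \cite[Chapter 5]{wal82}.
\item[(F3)] A compact connected locally connected metrizable abelian group
is a product of at most countably many circles \cite{pon66}.
\end{enumerate}

By a \emph{cycle of circles} we mean a closed invariant set on which $F$
is minimal, which is the union of $q\ge1$ pairwise disjoint simple closed
curves, and such that $F^q$ is conjugate to an irrational rotation on each
of these curves.

\begin{thm}\label{t:ram}
If $F$ is finitely ramified, then every non-degenerate connected set $K$
of recurrent points of $F$ is contained in a cycle of circles.
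\end{thm}

\begin{proof}
Among the non-degenerate connected subsets of $K$ choose $K_0$ so that the
set
\[
C_0=C\cap Y,\qquad\text{where }\ Y=\bigcup_{n\ge0}F^n(K_0),
\]
has the fewest elements. The set $Y$ is invariant and consists of
recurrent points, and $C_0\ne\0$ by Lemma~\ref{l:gaps}. Put
$\Omega=\ol Y$. We first show that $\Omega$ is a cycle of circles.

Let $s\in C_0$. By the choice of $K_0$ and Lemma~\ref{l:local}(2), the
points of $K_0$ which are eventually mapped to $s$ are dense in $K_0$.
Being recurrent, they lie in the orbit closure of $s$. Hence $\Omega$ is
the orbit closure of each point of $C_0$. As these points are recurrent,
$F(\Omega)=\Omega$.

We claim that $\Omega$ is totally bounded in the metric
\[
\rho_\infty(x,y)=\sup_{n\ge0}\rho(F^n(x),F^n(y)).
\]
Given $\delta>0$, take $T$ from Lemma~\ref{l:stable}. Each set $F^m(T)$
has $\rho_\infty$-diameter at most $\delta$. Write $T=\lim\ol{I_l}$, where
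the sets $I_l\subset Y$ are connected. If $F^m(T)$ is split, then for
large $l$ the set $F^m(I_l)\subset Y$ is split and therefore meets $C_0$.
Hence $F^m(T)$ meets $C_0$ too. By Lemma~\ref{l:gaps} and (F1), there are
$s\in C_0$ and $G$ such that for every $k$ we can find $m_1<\dots<m_k$
with $m_{i+1}-m_i\le G$ and $s\in F^{m_i}(T)$ for all $i$.

For each $0\le j<k$ there is $i$ with $m_k\le m_i+j<m_k+G$. Consequently,
\[
\{s,F(s),\dots,F^{k-1}(s)\}\subset
F^{m_k}(T)\cup\dots\cup F^{m_k+G-1}(T).
\]
Since $k$ is arbitrary, the orbit of $s$ does not contain $G+1$ points
whose pairwise $\rho_\infty$-distances exceed $\delta$. The condition
$\rho_\infty(x,y)>\delta$ is open with respect to $\rho$, so $\Omega$
contains no such points either. This proves the claim.

A uniform limit of orbits is an orbit, so $(\Omega,\rho_\infty)$ is
complete, and hence compact. As $\rho\le\rho_\infty$, the two metrics
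define the same topology on $\Omega$. The map $F$ is non-expanding for
$\rho_\infty$. By (F2), we may regard $F|_\Omega$ as a minimal rotation of
a compact metrizable abelian group.

By Lemma~\ref{l:gaps}, $F^a(K_0)$ meets $F^b(K_0)$ for some $a<b$. Then
$\bigcup_{n\ge a}F^n(K_0)$ is a union of $b-a$ connected sets, and it is
dense in $\Omega$. So $\Omega$ has a finite number $q$ of components. They
are the cosets of the component of the identity, and one of them contains
$K_0$. Thus they are non-degenerate, one-dimensional, and locally
connected by Lemma~\ref{l:local}(2). By (F3) they are circles, and $F^q$
is a minimal rotation of each of them. Hence $\Omega$ is a cycle of
circles.

Finally, let $Z$ be the union of all cycles of circles which meet $C$.
Distinct cycles are disjoint, so there are finitely many of them and $Z$
is closed. We have proved that every non-degenerate connected set of
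recurrent points meets $Z$. If $K\not\subset Z$, then by
Lemma~\ref{l:local}(2) there is such a set in $K\sm Z$, which is absurd.
So $K\subset Z$, and since $K$ is connected, it lies in one cycle.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

Until the end of the proof of Theorem~\ref{t:finite} we work in the
following setting.

\smallskip
\noindent\textbf{Standing Assumption.} \emph{The space $X$, the map $f$
and the sets $S,U_1,\dots,U_d$ satisfy the hypotheses of
Theorem~\ref{t:finite}. Each point of $S$ lies in the closures of at least
two sets $U_i$.}
\smallskip

The last condition costs nothing. Indeed, if $s\in S$ lies in no
$\ol{U_j}$ with $j\ne i$, then $U_i\cup\{s\}$ is open and we can move $s$
from $S$ to $U_i$. The set $S$ remains non-empty because $X$ is connected.
By Theorem~\ref{t:power}, the Standing Assumption also holds for all
powers of $f$.

Put $A_i=U_i\cup S$. These sets are closed, they cover $X$, and
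$A_i\cap A_j=S$ for $i\ne j$. Let $\Sigma$ be the space of sequences
$\xi=\xi_0\xi_1\dots$ in the symbols $1,\dots,d$, and let $\sigma$ be the
shift. Denote by $[u]$ the set of sequences which begin with a word $u$.

\begin{dfn}[Itineraries]
A sequence $\xi\in\Sigma$ is an \emph{itinerary} of $x\in X$ if
$f^n(x)\in A_{\xi_n}$ for all $n\ge0$.
\end{dfn}

An orbit visits each point of $S$ at most once, so the itineraries of a
point differ in finitely many places only. Let $S_*$ be the set of points
of $S$ whose itineraries are eventually periodic. Let $X'$ be the
invariant set of all points whose orbits miss $S_*$. We will see in
Lemma~\ref{l:aper} that in fact $X'=X$.

Let us construct a model of $f|_{X'}$. Call sequences $\xi$ and $\zeta$
\emph{cofinal} if $\sigma^m(\xi)=\sigma^n(\zeta)$ for some $m,n$. Group
the points of $S\sm S_*$ by the cofinality of their itineraries, and take
a sufficiently distant common tail in each group. We get an integer
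$L\ge1$ and a finite set $W$ of pairwise non-cofinal sequences, none of
them eventually periodic, with the following property.

\smallskip
\noindent$(**)$ \emph{For each $s\in S\sm S_*$ there is $1\le\ell\le L$
such that the orbit of $f^\ell(s)$ misses $S$ and the itinerary of
$f^\ell(s)$ belongs to $W$.}
\smallskip

A sequence has at most one representation $vw$, where $v$ is a finite word
and $w\in W$. Declare $vw$ and $v'w$ equivalent if $v$ and $v'$ have the
same length and differ at most in their last $L$ places. All other
sequences are equivalent only to themselves. The classes of this
equivalence relation are finite. For each $N$, all but finitely many of
them consist of sequences with the same first $N$ symbols, so the relation
is closed. Hence the quotient $D$ is compact and metrizable. Let
$h:\Sigma\to D$ be the quotient map. The shift respects the relation and
induces a map $F:D\to D$. Put
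\[
B_i=h([i]),\qquad C=\{h(vw):\ w\in W,\ 1\le|v|\le L\}.
\]

\begin{lem}\label{l:model}
The map $F$ is finitely ramified. The formula $\pi(x)=h(\xi)$, where $\xi$
is any itinerary of $x$, defines a continuous map $\pi:X'\to D$ with
$\pi\circ f=F\circ\pi$.
\end{lem}

\begin{proof}
Clearly, $B_i\cap B_j\subset C$ for $i\ne j$. Since $h$ is finite-to-one,
$h(\xi)$ has a finite orbit only if $\xi$ is eventually periodic. This
gives condition (a) of Definition~\ref{d:ram}.

Let $u$ be a word of length $N$, and let $h(\xi)\in B_u$. If
$\xi_n\ne u_n$ for some $n<N$, then $\sigma^n(\xi)$ is equivalent to a
sequence with another first symbol. So $\xi=vw$ with $w\in W$, and $n$ is
one of the last $L$ places of $v$. The representation $\xi=vw$ does not
depend on $n$. Therefore, replacing the first $N$ symbols of $\xi$ by $u$
gives an equivalent sequence. Thus $B_u\subset h([u])$, and condition (b)
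follows from the uniform continuity of $h$.

Let $x\in X'$. If the orbit of $x$ misses $S$, then $x$ has only one
itinerary. Otherwise let $n$ be the first time at which $s=f^n(x)\in S$,
and take $\ell$ from $(**)$. All itineraries of $x$ have the form $vw$
with the same $w\in W$, with $|v|=n+\ell$, and with the same first $n$
symbols. They are equivalent, so $\pi$ is well defined, and
$\pi\circ f=F\circ\pi$.

Finally, fix $x\in X'$ and $N$. If $y\in X'$ is close enough to $x$, then
for $n<N$ the inclusion $f^n(x)\in U_i$ implies $f^n(y)\in U_i$. Then $x$
and $y$ have itineraries with the same first $N$ symbols, so $\pi(x)$ and
$\pi(y)$ lie in a common $N$-cell. Hence $\pi$ is continuous.
\end{proof}

Note that all points of $\pi(X')$ are recurrent under $F$.

\begin{lem}\label{l:aper}
The set $S_*$ is empty.
\end{lem}

\begin{proof}
Suppose otherwise. Passing to a power of $f$ can only enlarge $S_*$.
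Replace $f$ by a power for which $S_*$ has the most elements, and then by
a further power, so that the itineraries of all points of $S_*$ are
eventually constant. From now on $X'$, $F$ and $\pi$ refer to this power.

Let $Z_i$ be the set of points whose orbits lie in $A_i$, and put
$Z=\bigcup Z_i$. By Property A each $Z_i$ is fully invariant, and so
$S_*\subset Z$. Choose $k$ so that the orbits of all points of $f^k(S)$
miss $S$.

Take $s\in S_*$, say $s\in Z_i$, and take $j\ne i$ with $s\in\ol{U_j}$. By
Lemma~\ref{l:comp} the component $J$ of $s$ in $A_j$ is non-degenerate,
hence infinite, while $J\cap Z_i\subset S$. Since $Z_i$ is fully
invariant, the connected set $f^k(J)$ has points both in $Z_i$ and outside
$Z_i$, and
\[
f^k(J)\cap Z_i\subset f^k(S).
\]
The point $f^k(s)$ lies in the open set $U_i$, so it is not isolated in
$f^k(J)\cap A_i$. By Lemma~\ref{l:comp} its component $J'$ in this set is
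infinite. For $m\ne i$ we have $J'\cap Z_m\subset A_i\cap A_m=S$.
Therefore $J'\cap Z\subset S\cup f^k(S)$, and in particular
$J'\not\subset Z$.

Put $K=f^k(J')$. The orbits of points of $K\cap Z$ miss $S$, and the
orbits of points of the non-empty set $K\sm Z$ miss $Z\supset S_*$. Hence
$K\subset X'$, and $\pi(K)$ is a connected set of recurrent points of $F$.
It contains the fixed point $\pi(f^{2k}(s))=h(iii\dots)$. It is
non-degenerate, because $iii\dots$ is equivalent only to itself and is not
an itinerary of any point of $K\sm Z$. A cycle of circles has no fixed
points, so this contradicts Theorem~\ref{t:ram}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
By Lemma~\ref{l:aper}, $\pi$ is defined on all of $X$. The set $\pi(X)$ is
connected, invariant, and consists of recurrent points. It is
non-degenerate, since the points of $\pi(S)\subset C$ have infinite
orbits. By Theorem~\ref{t:ram} it lies in a simple closed curve $\Gamma$
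on which some power $F^q$ is conjugate to an irrational rotation.

The set $\pi(X)$ contains an arc, and the images of this arc under the
iterates of $F^q$ cover $\Gamma$. Hence $\pi(X)=\Gamma$. It follows that
$F|_\Gamma$ is a minimal homeomorphism of a circle, so it is conjugate to
an irrational rotation. Finally, $\pi(U_i)\subset B_i$, whence
$\pi(U_i)\cap\pi(U_j)\subset C$ for $i\ne j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cut}]
Let $X\sm\{c\}$ be the union of disjoint non-empty open sets $U_1,U_2$,
and suppose that $c$ is not periodic. Then the Standing Assumption holds
with $S=\{c\}$. By Lemma~\ref{l:aper} the itinerary $w$ of $f(c)$ is not
eventually periodic, so we can build the model with $W=\{w\}$ and $L=1$.
Then $C$ consists of the single point $h(1w)=h(2w)$.

As we have just seen, $\Gamma=\pi(X)$ is an invariant simple closed curve.
The set $\Gamma\sm C$ is connected, so it lies in one set $B_i$, and so
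does its closure $\Gamma$. Being invariant, $\Gamma$ lies in an $N$-cell
for every $N$. This is impossible, and so $c$ is periodic.

By Property A, $c$ has exactly one preimage $c'$, which belongs to the
orbit of $c$. The set $X\sm\{c'\}$ is the union of the disjoint open sets
$f^{-1}(U_1)$ and $f^{-1}(U_2)$, and these are non-empty by recurrence. So
$c'$ is a cutpoint, and by induction so are all points of the orbit of
$c$. Thus the set of cutpoints is a union of periodic orbits, each of
which is fully invariant.
\end{proof}

We now turn to regular curves. Since they are locally connected, a
component of an open set $U$ is open and has its boundary in $\bd(U)$.

\begin{lem}\label{l:noper}
If a pointwise-recurrent map $f$ of a regular curve $X$ has no periodic
points, then $X$ is a circle and $f$ is conjugate to an irrational
rotation.
\end{lem}

\begin{proof}
Suppose that $X$ contains a simple triod, that is, three arcs $[o,e_i]$,
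$i=1,2,3$, which pairwise meet only at $o$. Take a connected open
neighborhood $U_0$ of $o$ with finite boundary whose closure misses the
points $e_i$. Let $a_i$ be the last point of $[o,e_i]$ in $\ol{U_0}$. The
arcs $[a_i,e_i]$ are pairwise disjoint, so they have pairwise disjoint
open neighborhoods $V_i$ with finite boundaries. Let $U_i$ be the
component of $V_i\sm\ol{U_0}$ which contains $(a_i,e_i]$.

Apply Theorem~\ref{t:finite} to the finite set $S=\bigcup_{i=0}^3\bd(U_i)$
and to the sets $U_0,\dots,U_3$, together with the rest of $X\sm S$ if it
is non-empty. By recurrence, $\pi$ is not constant on any non-empty open
set. So the sets $\ol{\pi(U_i)}$, $0\le i\le 3$, are four arcs of $\uc$
with pairwise disjoint interiors. The first of them meets the other three,
at the points $\pi(a_i)$. This is impossible.

A non-degenerate locally connected continuum without simple triods is an
arc or a circle \cite[Chapter VIII]{nad92}. Since $f$ has no fixed points,
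$X$ is a circle. It remains to apply the theorem of Mai \cite{mai05}
quoted in Section~\ref{s:intro}.
\end{proof}

The next proof uses Theorem~\ref{t:finite} for a non-compact space.

\begin{lem}\label{l:loccut}
If a pointwise-recurrent map $f$ of a regular curve $X$ has a periodic
point, then all local cutpoints of $X$ are periodic.
\end{lem}

\begin{proof}
Suppose that $c$ is a non-periodic cutpoint of a connected open set $V$.
Then $V\sm\{c\}$ is the union of disjoint open sets $V_1,V_2$ with
$c\in\ol{V_1}\cap\ol{V_2}$. Take an open neighborhood $O$ of $c$ with
finite boundary and with $\ol O\subset V$, and put $U=O\cap V_1$. The set
$\bd(U)\subset\bd(O)\cup\{c\}$ is finite. Let $P$ be a non-empty finite
union of periodic orbits which contains all periodic points of $\bd(U)$.

Let $Y$ be the component of $c$ in $X\sm P$. By Property A, $f$ maps
components of $X\sm P$ into components of $X\sm P$. Since $Y$ is open and
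$c$ is recurrent, $f^q(Y)\subset Y$ for some $q>0$. The set $Y$ meets both
$U$ and $V_2\subset X\sm\ol U$. So it is separated by the finite set
$Y\cap\bd(U)$, which has no periodic points. By Theorems~\ref{t:power} and
\ref{t:finite}, applied to $f^q|_Y$, there are no periodic points in $Y$.

Since $X$ is connected, there is a point $p\in\ol Y\sm Y\subset P$. Take
an open neighborhood $O'$ of $p$ with finite boundary such that
$\ol{O'}\cap(P\cup\{c\})=\{p\}$. The finite set $\ol Y\cap\bd(O')$
separates $\ol Y$. It lies in $Y$, so it has no periodic points. By
Theorem~\ref{t:finite}, applied to $f^q|_{\ol Y}$, there are no periodic
points in $\ol Y$. This contradicts $p\in\ol Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:regular}]
Let $\rho$ be the metric of $X$. If $f$ is equicontinuous and onto, then
it is non-expanding for the compatible metric
$\sup_n\rho(f^n(x),f^n(y))$. By (F2) it is then a pointwise-recurrent
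homeomorphism. In particular, (3) implies (1).

Next we show that (3) holds if every local cutpoint belongs to a fully
invariant periodic orbit. Let $0<\e<\diam X$. A finite cover of $X$ by
small open sets with finite boundaries gives a finite set $S$ such that
$X\sm S$ is a finite union of pairwise disjoint open sets of diameter less
than $\e$. As at the beginning of this section, we may assume that each
point of $S$ lies in the closures of two of these sets. Then $S$ consists
of local cutpoints. Let $P$ be the union of their orbits. The set $P$ is
finite and fully invariant. The components of $X\sm P$ have diameter less
than $\e$, and $f$ maps each of them into one of them.

Given $x\in X$, take a connected open neighborhood $V$ of $x$ with
$V\cap P\subset\{x\}$. For every $y\in V$ the points $x$ and $y$ lie in
the closure of one component of $X\sm P$, unless $y=x$. Hence
$\rho(f^n(x),f^n(y))\le\e$ for all $n$. Moreover, $f(X)$ contains the
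$\e$-dense set $P$. Since $\e$ is arbitrary, $f$ is equicontinuous and
onto, and (3) follows.

Periodic orbits of a one-to-one map are fully invariant, and a map
conjugate to a rotation satisfies (3). Thus (2) implies (3). Now assume
(1). If $f$ has no periodic points, then (2) holds by Lemma~\ref{l:noper}.
Otherwise, by Lemma~\ref{l:loccut} and Property A, every local cutpoint
belongs to a fully invariant periodic orbit. By the above $f$ is a
homeomorphism, and again (2) holds.

Finally, in the second case of (2), let $M$ be the orbit closure of a
non-periodic point $x$. By (F2), $f|_M$ is minimal, so $M$ misses the set
$P$ constructed above. Since $x$ is recurrent, its component of $X\sm P$
belongs to a finite cycle of components. Their traces on $M$ form a
partition of $M$ into closed and open sets of diameter less than $\e$,
which are cyclically permuted by $f$. Let $\e\to0$, enlarging the sets $P$
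so that they increase. The resulting partitions refine one another and
conjugate $f|_M$ to an inverse limit of cyclic permutations.
\end{proof}

We close with two questions which our arguments do not settle. We do not
know whether $f$ must be semiconjugate to an irrational rotation if the
set $S$ in Theorem~\ref{t:finite} is only assumed to be countable and
compact. Nor do we know whether every pointwise-recurrent map of a
finitely Suslinian continuum is equicontinuous; for minimal maps this
follows from \cite{dag24}.

\end{document}
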